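\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\HH{\mathbb{H}}
\newcommand\scal{\mathrm{scal}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Collapsing and scalar curvature on exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in all sufficiently large dimensions every homotopy sphere admits a $\mathcal T$-structure. It therefore collapses with sectional curvature bounded from below, and has zero minimal entropy. If the sphere has odd order in the Kervaire--Milnor group, then for every $\epsilon>0$ it also admits a metric with scalar curvature at least $1$ and sectional curvature at least $-\epsilon$. The spheres are not assumed to have any symmetry, or to bound parallelisable manifolds. The main technical step is a surgery theorem for commuting local actions of $S^1$ or $S^3$ which holds up to the middle dimension.
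\end{abstract}

\section{Introduction}

Recall that the oriented homotopy spheres of dimension $n\ge5$ form a finite group $\Theta_n$ under connected sum \cite{KM}. Recall also that a \emph{$\mathcal T$-structure} on a manifold is a finite open cover with a non-trivial torus action on each member, such that the overlaps are invariant and the actions commute there. Fixed points are allowed. This is a special case of the $\mathcal F$-structures of Cheeger and Gromov \cite{CG}. All manifolds and actions in this paper are smooth.

\begin{theorem}[\cite{PP}; Theorems A and B]\label{thm:PP}
Suppose that a closed manifold $M$ admits an $\mathcal F$-structure. Then $M$ admits metrics with $\sec\ge-1$ and arbitrarily small volume. Moreover the minimal entropy of $M$ vanishes, that is, there are unit volume metrics whose geodesic flows have arbitrarily small topological entropy.
\end{theorem}

In the same paper Paternain and Petean raised the possibility that every closed simply-connected manifold of dimension at least five admits an $\mathcal F$-structure, and they proved this in dimension five. (The statement is false in dimension four.) Exotic spheres are a basic test case. Many of them admit circle actions, but it is a long-standing problem whether they all do; see \cite{Sc}. Our first result answers the question of Paternain and Petean for all but finitely many homotopy spheres of dimension at least five.

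\begin{theorem}\label{thm:T}
There is an integer $n_0$ such that every homotopy sphere of dimension $n\ge n_0$ admits a $\mathcal T$-structure. In particular it collapses with sectional curvature bounded from below, and has zero minimal entropy.
\end{theorem}

We now turn to positive curvature. A homotopy sphere of dimension at least five admits positive scalar curvature if and only if its $\alpha$-invariant vanishes (\cite{Hi}, \cite{GL}, \cite{St}). Stronger conditions are only known for special families. Wraith \cite{Wr} found Ricci positive metrics on the spheres which bound parallelisable manifolds, and all exotic $7$-spheres admit non-negative sectional curvature \cite{GKS}. Very recently, positive sectional curvature has been obtained in infinitely many dimensions on spheres arising from particular $S^3$-bundles and gluing maps (\cite{GG}, \cite{LLY}, \cite{Ev}). On the other hand every homotopy sphere has a weighted metric of positive Bakry--\'Emery Ricci curvature \cite{Li}, but this condition does not control the scalar curvature.

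Our main aim is to show that on every sphere of odd order and large dimension, positive scalar curvature can be combined with sectional curvature which is as close to non-negative as we please.

\begin{theorem}\label{thm:main}
Let $n\ge n_0$, and suppose that $\Sigma\in\Theta_n$ has odd order. Then for every $\epsilon>0$ there is a metric on $\Sigma$ with
$$\scal\ge1\quad\text{and}\quad\sec\ge-\epsilon .$$
\end{theorem}

Some hypothesis on $\Sigma$ is necessary, because of the $\alpha$-invariant. The theorem should be compared with Hoelzel's surgery theorem \cite{Ho}, which gives the \emph{pointwise} inequality $\sec>-\epsilon\,\scal$ whenever $\alpha(\Sigma)=0$. In his metrics the scalar curvature is very large on the surgery necks, so there is no bound on the negative curvature in terms of the minimum of the scalar curvature.

Both theorems follow from a purely topological statement. Let $K$ be $S^1$ or $S^3$. Roughly speaking, a \emph{regular $K$-structure} is a family of commuting local $K$-actions which covers the manifold, and which is free away from a set of dimension at most nine (see Definition \ref{def:regular}). By a framing of a manifold we always mean a stable framing.

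\begin{theorem}\label{thm:top}
Let $M$ be a closed framed $(\lfloor n/2\rfloor-1)$-connected manifold of dimension $n\ge n_0$. Then $M$ admits a regular $S^1$-structure. If the class of $M$ in the symplectic bordism group $\Omega^{Sp}_n$ is zero, then $M$ admits a regular $S^3$-structure.
\end{theorem}

The proof has two parts. We first show that $M$ is framed bordant to a manifold with a free $K$-action. Circle bundles with \emph{invariant} framings are a classical source of bordism classes (see \cite{LS}), but it is essential here that the framing need not be invariant. We must then pass back to $M$ by surgery. Paternain and Petean \cite{PP} extend $\mathcal T$-structures over surgeries on spheres which are suitably placed relative to the orbits. Near the middle dimension this cannot simply be assumed, since distinct points of a link will in general lie on the same orbit. We therefore change the structure to suit the link. Each such change adds new local actions, so we also have to bound the number of rounds of surgery independently of $n$. The metrics are built from Cheeger deformations \cite{Ch} with the logarithmic cut-offs of \cite{CG}, following ideas in \cite{LY} and \cite{PP}.

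We should be clear about what is not proved. The question of Paternain and Petean remains open for general simply-connected manifolds. The constant $n_0$ can be computed from the proof, but it is very large. Finally, Theorem \ref{thm:main} extends to every sphere having a framing which vanishes in $\Omega_n^{Sp}$, but we do not know whether this includes all spheres with $\alpha=0$. We propose

\begin{conjecture}
The conclusion of Theorem \ref{thm:main} holds for every homotopy sphere of dimension at least five with vanishing $\alpha$-invariant.
\end{conjecture}

\begin{question}
Which closed simply-connected manifolds admit metrics with $\scal\ge1$ and $\sec\ge-\epsilon$ for every $\epsilon>0$?
\end{question}

In \S2 we construct framed manifolds with free actions and raise their connectivity. In \S3 we adapt a $K$-structure to a framed link. The metrics are constructed in \S4. In \S5 we perform the surgeries and prove the theorems above. The curvature formulas used in \S4 are collected in an Appendix.

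\section{Framed manifolds with local actions}

Throughout, $K$ is the group of unit elements in $\F$, where $\F=\mathbb C$ or $\HH$, and $\kappa=\dim K$. We write $\Omega^\F_*$ for $\Omega^U_*$ or $\Omega^{Sp}_*$ respectively.

\subsection{Free actions}

\begin{proposition}\label{prop:free}
Let $M^n$ be a closed framed manifold whose class in $\Omega^\F_n$ is zero. Then $M$ is framed bordant to a closed manifold $E$ on which $K$ acts freely.
\end{proposition}

\begin{proof}
By hypothesis $M=\partial V$, where $TV$ is stably isomorphic to an $\F$-vector bundle $\gamma$ of some rank $r$, and the framing of $M$ comes from a trivialisation $\gamma|_M=M\times\F^r$. Let $S(\F^r)$ and $D(\F^r)$ be the unit sphere and disc, and let $K$ act on $S(\F^r)$ and on $\gamma$ by scalar multiplication.

Pull $\gamma$ back to $V\times D(\F^r)$, and define a section near $M\times D(\F^r)$ by $s(x,z)=z$. On $M\times S(\F^r)$ it is equivariant and nowhere zero. Since $K$ acts freely on $V\times S(\F^r)$, equivariant sections there are the same as sections of a vector bundle over the quotient. We can therefore extend $s$ over $V\times S(\F^r)$ so that it is equivariant and transverse to zero. Now extend it to a transverse section over all of $V\times D(\F^r)$.

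The zero set $Y$ of $s$ is a compact $(n+1)$-manifold with boundary $(M\times\{0\})\sqcup E$, where $E\subset V\times S(\F^r)$ is $K$-invariant. The derivative of $s$ gives
$$TY\oplus\gamma\cong TV\oplus\F^r .$$
As $TV$ is stably isomorphic to $\gamma$, this frames $Y$. Along $M\times\{0\}$ the normal derivative of $s$ is the identity of $\F^r$, so we recover the given framing of $M$.
\end{proof}

\subsection{$K$-structures}

\begin{definition}
A \emph{$K$-structure with $d$ colours} on a closed manifold $M$ consists of smooth functions $\rho_1,\dots,\rho_d\colon M\to[0,1]$ such that the sets $U_i=\{\rho_i>0\}$ cover $M$, together with an action of $K$ on each $U_i$. Each action must preserve all of the functions $\rho_l$, and the actions must commute on the overlaps.
\end{definition}

We say that the colour $i$ is \emph{present} at the points of $U_i$. If $I$ is the set of colours present at $x$, then $K^I$ acts on $\bigcap_{i\in I}U_i$, and we call $K^Ix$ the \emph{orbit} of $x$. The structure is \emph{free at $x$} if the isotropy group of $x$ in $K^I$ is trivial.

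\begin{definition}\label{def:regular}
A $K$-structure is \emph{regular} if it is free outside a compact union of orbits $Z$ of the following form. A neighbourhood of $Z$ is a finite disjoint union of open subsets of products $F\times\F^u$, where $F$ is a manifold of dimension at most $9$ and $Z$ lies in the zero sections. On each of these subsets:
\begin{enumerate}
\item the functions $\rho_i$ depend only on the $F$-coordinate;
\item one colour acts, wherever it is present, by scalar multiplication on $\F^u$;
\item the other colours act on the factor $F$, and their joint action is free.
\end{enumerate}
\end{definition}

When $\dim M>9$, a regular $S^1$-structure is in particular a $\mathcal T$-structure. We will use three elementary operations.
\medskip

\noindent$\bullet$ \emph{Shrinking.} If the sets $\{\rho_i>t\}$ cover $M$, we can replace each $\rho_i$ by $\varphi(\rho_i)$, where $\varphi$ is positive exactly on $(t,1]$. This preserves regularity.
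\medskip

\noindent$\bullet$ \emph{Averaging.} Let $\varphi$ vanish near $0$ and equal $1$ on $[t,1]$. Given a tensor $T$, replace it by $\varphi(\rho_i)\mathrm{Av}_i(T)+(1-\varphi(\rho_i))T$, where $\mathrm{Av}_i$ is the average over the action of colour $i$. Do this for $i=1,\dots,d$ in turn. Since the actions commute and preserve the $\rho_l$, the result is invariant under colour $i$ on $\{\rho_i>t\}$, for every $i$. In this way we obtain invariant metrics and cut-off functions.
\medskip

\noindent$\bullet$ \emph{Replacement.} Suppose that we have added some new colours to a $K$-structure. Let $\lambda\colon M\to[0,1]$ be preserved by all the actions, and suppose that a new colour is present at each point of $\{\lambda=1\}$. Multiplying the old functions by $1-\lambda$ gives a $K$-structure in which the old colours are absent from $\{\lambda=1\}$.

\subsection{Raising the connectivity}

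We use surgery below the middle dimension in the following form (\cite[\S3]{Kr}). Let $X$ be a CW-complex with finite skeleta, carrying a stable vector bundle $\tau$. A \emph{$\tau$-manifold} is a compact manifold $A$ with a map $f\colon A\to X$ and a stable isomorphism $TA\cong f^*\tau$. Then by surgeries in the interior of $A$, compatible with this structure, we can make $f$ a $\lfloor\frac12\dim A\rfloor$-connected map. We allow $A$ to be empty, and count the addition of a disjoint sphere as a surgery.

\begin{proposition}\label{prop:conn}
Let $E^n$ be a closed framed manifold with a free $K$-action, and suppose that $k=\lfloor n/2\rfloor-4\ge2$. Then $E$ is framed bordant to a $(k-1)$-connected manifold $E'$ which has an everywhere free $K$-structure with two colours.
\end{proposition}

\begin{proof}
Let $D=E/K$ and $\tau=TD$. The vertical bundle of a principal bundle is trivialised by the action fields, so the framing of $E$ trivialises the pull-back of $\tau$ to $E$. Hence for any $\tau$-manifold $A\to D$, the pull-back of the bundle $E$ to $A$ is a framed manifold. The same applies to bordisms.

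Let $K_0$ and $K_1$ be two copies of $K$, with $K_1$ acting on $E$. Apply surgery to the empty $\tau$-manifold of dimension $n-2\kappa-1$ over $D\times BK_0$. The trace is a $\tau$-manifold $Q$ of dimension $n-2\kappa$ for which $\partial Q\to D\times BK_0$ is $k$-connected. Let $P\to Q$ be the pull-back of the $K_1\times K_0$-bundle $E\times EK_0$, and put $H=\partial P$. Then $P$ is a framed $n$-manifold, and the map $H\to E$ is $k$-connected. Clearly $E$ is framed bordant to
$$(E\sqcup P)\cup_H(-P).$$

We now modify the two sides of $H$ separately. The quotient $(E\sqcup P)/K_1$ is a $\tau$-manifold over $D$. Make its map to $D$ a $k$-connected map by interior surgeries, and let $E_1$ be the resulting $K_1$-bundle. The quotient $-P/K_0$ is the pull-back of $E$ to $Q$, so it is a framed manifold over $BK_0$, and its framing induces that of $-P$. Make its map to $BK_0$ a $k$-connected map by interior framed surgeries, and let $E_0$ be the resulting $K_0$-bundle.

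Both modifications lift to framed bordisms relative to $H$, so $E'=E_1\cup_HE_0$ is framed bordant to $E$. The maps $H\to E$ and $E_1\to E$ are $k$-connected, so $H\to E_1$ is $(k-1)$-connected. Therefore $E_0\to E'$ is $(k-1)$-connected. Since $E_0\to EK_0$ is $k$-connected, $E_0$ and hence $E'$ are $(k-1)$-connected.

Finally, $K_1\times K_0$ acts freely on a bicollar of $H$, compatibly with the actions on $E_1$ and $E_0$. Two functions of the collar coordinate complete the $K$-structure.
\end{proof}

\section{Links and orbits}

The aim of this section is to change a $K$-structure so that a given link lies in a region with only one colour, and meets each orbit at most once.

\begin{proposition}\label{prop:pure}
For every $d$ there are integers $d'$ and $n'$ with the following property. Let $M$ be a closed manifold of dimension $n\ge n'$ having a regular $K$-structure with $d$ colours. Let $S\subset M$ be a closed submanifold of dimension $j\le n/2$ with framed normal bundle. Then, after an isotopy of the framed submanifold $S$, there is a regular $K$-structure with at most $d'$ colours, and a neighbourhood
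$$S\times K\times D^{n-j-\kappa}\subset M\setminus Z$$
of $S=S\times\{1\}\times\{0\}$ which induces the given framing. On this neighbourhood only one colour is present, its function is equal to $1$, and it acts by left translation on $K$.
\end{proposition}

Put $b=\kappa d$, $a=n-j-b$ and $m=4b+3$. We take $n'$ so large that
\begin{equation}\label{eq:dims}
j+9<n,\qquad 3(j+b)<2n,\qquad a\ge(\kappa+1)(m+1),
\end{equation}
and we will obtain $d'=d+m+1$. By general position we may assume that $S$ misses $Z$. Fix $t>0$ such that the sets $\{\rho_i>5t\}$ cover $M$. Let $X_{i\alpha}$, $1\le\alpha\le\kappa$, be the action fields of colour $i$ with respect to a basis of the Lie algebra of $K$.

We first make $S$ transverse to the orbits.

\begin{lemma}\label{lem:fields}
There are vector fields $\tilde X_{i\alpha}$ on $M$ and, after an isotopy of $S$, an embedding $e\colon S\times D^a\to M\setminus Z$ with $e(x,0)=x$, such that:
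\begin{enumerate}
\item $\tilde X_{i\alpha}=X_{i\alpha}$ where $\rho_i\ge2t$;
\item for $l\ne i$, the field $\tilde X_{i\alpha}$ is invariant under colour $l$ where $\rho_l>t$;
\item the $b$ fields $\tilde X_{i\alpha}$ form a basis of the normal bundle of $e$;
\item together with the $D^a$-directions, they give the prescribed framing of $S$ up to homotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\colon[0,1]\to[0,1]$ vanish on $[0,t]$, and be equal to $1$ exactly on $[2t,1]$. Set
$$\tilde X_{i\alpha}=\varphi(\rho_i)X_{i\alpha}+(1-\varphi(\rho_i))Y_{i\alpha},$$
where each $Y_{i\alpha}$ is invariant under every colour $l$ on $\{\rho_l>t\}$. Then (1) and (2) hold.

At a point $x\notin Z$ such a field $Y_{i\alpha}$ can take any value, since the orbit of $x$ is free and we can use a field supported in a thin invariant tube around it. The fields $\tilde X_{i\alpha}(x)$ with $\rho_i(x)\ge2t$ are linearly independent, and the remaining ones can be varied freely. Apply the parametric transversality theorem once for each possible set $\{i:\rho_i(x)\ge2t\}$. It shows that for a generic choice of the $Y_{i\alpha}$, the $b$ fields are independent near $S$ except on a union of submanifolds of codimension at least $n-b+1$. We move $S$ off this set.

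Use the last $a$ vectors of the framing to thicken $S$ to $S\times D^a$. The first $b$ vectors and the fields $\tilde X_{i\alpha}$ are two $b$-frames in $TM$ over $S\times D^a$. They are homotopic, because the Stiefel manifold of $b$-frames in $\R^n$ is $(n-b-1)$-connected and $j\le n-b-1$. Taking orthogonal complements gives a homotopy of the tangent planes of $S\times D^a$.

We now use Gromov's theorem on tangential homotopies \cite[\S4.4]{EM}. For a submanifold of positive codimension, and a polyhedron of positive codimension within it, this states that any homotopy of the tangent planes can be approximated by an isotopy of embeddings, defined near a $C^0$-small isotopic copy of the polyhedron. We apply it to $S\times\{0\}\subset S\times D^a$. The final embedding satisfies (3). The normal spaces follow the chosen homotopy of frames throughout the isotopy, which gives (4).
\end{proof}

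Next we saturate $S$. Let $N$ be a small neighbourhood of $1\in K$. For $\theta=\exp(w)\in N$, let $\psi_i(\theta)$ be the time one flow of $\sum_\alpha w_\alpha\tilde X_{i\alpha}$. On $\{\rho_i>2t\}$ this is just the action of colour $i$, and on that set we use the action to define $\psi_i(\theta)$ for all $\theta\in K$. Put
$$\hat S=\{(x,\theta)\in S\times K^d:\ \text{for each $i$, either }\theta_i\in N\text{ or }\rho_i(x)>3t\},$$
a manifold of dimension $j+b$, and for small $v\in\R^a$ define
$$\Phi(x,\theta,v)=\psi_1(\theta_1)\cdots\psi_d(\theta_d)\,e(x,v),\qquad \Phi_0(x,\theta)=\Phi(x,\theta,0).$$
We identify $S$ with $S\times\{1\}\subset\hat S$.

\begin{lemma}\label{lem:sat}
If $N$ and $v$ are small enough, then $\Phi$ is a local diffeomorphism whose image misses $Z$. On the set where $\rho_i\circ\Phi>4t$, it is equivariant for colour $i$ and left multiplication on $\theta_i$. After a $C^1$-small perturbation of $e$, the immersion $\Phi_0$ is self-transverse and has no triple points.
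\end{lemma}

\begin{proof}
The actions preserve all the $\rho_l$, and the short flows change them arbitrarily little. So $\Phi$ is well-defined, and where $\rho_i\circ\Phi>4t$ the coordinate $\theta_i$ is unrestricted. Equivariance follows from Lemma \ref{lem:fields}(2). The same commutation allows us to move all factors with $\theta_i\notin N$ to the left, where they act as diffeomorphisms. Thus $\Phi$ is a local diffeomorphism by Lemma \ref{lem:fields}(3). Its image misses $Z$ because $Z$ is a compact union of orbits.

Suppose that $\Phi_0(x,\theta)=\Phi_0(x',\theta')$ with $x$ and $x'$ close. Since the orbits are free, $\theta$ and $\theta'$ are then close, and so the two points coincide. Hence distinct points of $\hat S$ with the same image have distinct $S$-coordinates, and their images can be moved independently by perturbing $e$. The last statement now follows from multi-transversality and \eqref{eq:dims}.
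\end{proof}

From now on \emph{invariant} means invariant under each colour $i$ on $\{\rho_i>c\}$, for some constant $c\in[4t,5t)$. On $\hat S$ we use the functions $\rho_i\circ\Phi_0$. We allow $c$ to increase slightly a finite number of times, so that averaging provides invariant cut-off functions near invariant compact sets. The set
$$A=\{(x,\theta)\in\hat S:\ \theta_i=1\text{ whenever }\rho_i(x)<7t/2\}$$
is compact and invariant, and contains $S$. Everything below takes place near a compact invariant neighbourhood $A'$ of $A$.

The double points of $\Phi_0$ form a submanifold $\tilde\Delta\subset\hat S$ of dimension at most $2b$. It has a free involution $\iota$, and we write $\Delta=\Phi_0(\tilde\Delta)$.

\begin{lemma}\label{lem:cross}
We can replace $\Phi$ by an equivariant local diffeomorphism $\Psi(y,v)$, defined for $y$ near $A'$ and small $v\in\R^a$, with $\Psi(y,0)=\Phi_0(y)$ and with a homotopic normal framing, such that the following holds. Near each point of $\Delta$ there are product coordinates $(z,v,v')\in\Delta\times\R^a\times\R^a$ in which $\Psi$ takes the form
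$$y=(z,v'),\quad\Psi(y,v)=(z,v,v')$$
on one sheet, and the same form with $v$ and $v'$ interchanged on the other.
\end{lemma}

\begin{proof}
The normal bundle of $\Delta$ in either sheet is identified with the normal bundle of the other sheet, and so is invariantly framed by $\Phi$. Using an invariant metric, we obtain equivariant tubular neighbourhoods $e_1(z,v')$ and $e_2(z,v)$ of $\Delta$ in the two sheets. Then
$$(z,v,v')\longmapsto\exp_z\bigl(\exp_z^{-1}e_1(z,v')+\exp_z^{-1}e_2(z,v)\bigr)$$
gives equivariant coordinates near $\Delta$ in which the sheets are $\{v=0\}$ and $\{v'=0\}$. The construction is symmetric in the two sheets.

Now choose an invariant metric which, near the relevant compact part of $\Delta$, is the product of a metric on $\Delta$ with the Euclidean metrics in $v$ and $v'$. The coordinate framing agrees along $\tilde\Delta$ with the framing given by $\Phi$, so we can interpolate invariantly between them near $\tilde\Delta$. Let $\Psi$ be the normal exponential map of $\Phi_0$ with respect to this metric and framing.
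\end{proof}

\begin{lemma}\label{lem:patch}
There are invariant functions $\beta_1,\dots,\beta_m\colon\hat S\to[0,1]$, supported in $A'$, such that $\Phi_0$ is injective on the support of each $\beta_l$, and the sets $\{\beta_l>0\}$ cover $A$.
\end{lemma}

\begin{proof}
The points $y$ and $\iota y$ lie on different orbits in $\hat S$, because they have the same image and the orbits in $M$ are free. As $\dim\tilde\Delta\le2b$, a generic invariant map $w\colon\hat S\to\R^{2b+1}$ therefore satisfies $w(y)\ne w(\iota y)$ on the compact set $\Delta'=\{y\in A'\cap\tilde\Delta:\iota y\in A'\}$. For small $\delta>0$, the $4b+2$ invariant compact sets
$$\{y\in\Delta':\ \pm(w_h(y)-w_h(\iota y))\ge\delta\},\qquad 1\le h\le 2b+1,$$
cover $\Delta'$. None of them contains a pair $\{y,\iota y\}$, so $\Phi_0$ is injective on small neighbourhoods of them in $A'$. It is also injective on $A'\setminus\Delta'$. Take invariant cut-off functions subordinate to these $m$ sets.
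\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pure}]
We need three more functions from $\hat S$ to $[0,1]$. Let $\beta$ be invariant, equal to $1$ near $A$, and supported in $\bigcup_{l}\{\beta_l>0\}$. Let $\beta_0$ and $\beta_0'$ equal $1$ near $S$, with $\beta_0'$ supported in $\{\beta_0=1\}$, and with $\beta_0$ supported in a small neighbourhood of $S$ on which $\beta=1$ and $\Phi_0$ is injective. These last two functions are not invariant.

Compose all these functions on $\hat S$ with an equivariant map which collapses a thin tube around $\tilde\Delta$ along the coordinate $v'$. This changes them arbitrarily little, and makes them depend only on $z$ near the double points which concern us. In the same way we compose the $\rho_i$ with an equivariant map which collapses a thin tube around $\Phi_0(A')$ along $v$, and along both $v$ and $v'$ near $\Delta$. We then shrink the structure, so that colour $i$ is present only where the original function exceeds $c$. Thus we may assume that $\rho_i\circ\Psi$ is independent of $v$ for small $v$, over the supports of all our functions.

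By \eqref{eq:dims} we can write
$$v=(v_0,\dots,v_m,v'')\in\F^{m+1}\oplus\R^{a''}.$$
The group $K^{m+1}$ acts by scalar multiplication on the blocks $v_l$. For very small $\eta>0$, let $\mathcal O$ be the orbit of $v^*=(\eta,\dots,\eta,0)$. Choose $K^{m+1}$-invariant functions $\mu_1,\dots,\mu_4\colon\R^a\to[0,1]$ which equal $1$ near $\mathcal O$. We require that $\mu_1$ is supported so close to $\mathcal O$ that no $v_l$ vanishes on its support, and that $\mu_{h+1}$ is supported in $\{\mu_h=1\}$.
\medskip

\noindent$\bullet$ \emph{Removing the old colours.}
For $1\le l\le m$ introduce a new colour. Its function is $\beta_l(y)\mu_1(v)$ at $\Psi(y,v)$, and it acts on the block $v_l$. This is well-defined for small $\eta$, since $\Psi$ is then injective on the support.

The new actions commute with the old ones, because $\Psi$ is equivariant. Two new actions coming from the same sheet move different blocks of $v$. Two coming from different sheets move $v$ and $v'$ respectively, in the coordinates of Lemma \ref{lem:cross}. So the new actions commute with each other. By the previous adjustments, every action preserves every function. The joint action is free, because the old colours act freely on the coordinate $y$ (or $z$), and each new colour acts on its own non-zero block.

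We now apply replacement, multiplying the old functions by $1-\beta(y)\mu_2(v)$. At points with two preimages under $\Psi$ we multiply by both factors.
\medskip

\noindent$\bullet$ \emph{Leaving only one colour.}
Introduce one more colour, with function $\beta_0(y)\mu_3(v)$, acting on the block $v_0$. The old colours are absent from its support, so it does not matter that $\beta_0$ is not invariant under them. As before, it commutes with the $m$ new colours, all functions are preserved, and the joint action is free. Apply replacement again, multiplying all other functions by $1-\beta_0'(y)\mu_4(v)$.
\medskip

Finally, move $S$ to $\Psi(S\times\{v^*\})$. Near its orbit only the last colour is present, with function $1$. In the coordinates $(x,\theta,v)$ this colour acts on $v_0$ alone, so we obtain a neighbourhood $S\times K\times D^{n-j-\kappa}$ of the required form. Its framing differs by a constant matrix from the framing given by $\theta$ and $v$. By Lemma \ref{lem:fields}(4) we may take it to be the prescribed one. Near $Z$ we have done nothing except shrink the structure, so it is still regular.
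\end{proof}

\section{Metrics from $S^3$-structures}

\begin{theorem}\label{thm:metric}
Suppose that a closed manifold $M$ of dimension greater than $9$ admits a regular $S^3$-structure. Then for every $\epsilon>0$ it admits a metric with $\scal\ge1$ and $\sec\ge-\epsilon$.
\end{theorem}

\begin{proof}
Fix $t>0$ such that the sets $\{\rho_i>5t\}$ cover $M$. By averaging, choose a metric $g$ which is invariant under each colour $i$ on $\{\rho_i>t\}$. If we start with a metric which near $Z$ is the product of a metric on $F$ and the Euclidean metric on $\HH^u$, then averaging preserves this form.

Let $ds^2$ be the unit round metric on $K=S^3$. Put $C_i=\sum_\alpha X_{i\alpha}\otimes X_{i\alpha}$, where the action fields come from an orthonormal basis of the Lie algebra. This tensor is invariant under all colours. Choose smooth functions $\varphi,\chi\colon[0,1]\to[0,1]$ with
$$\varphi=0\text{ on }[0,t],\quad\varphi=1\text{ on }[2t,1],\qquad\chi=0\text{ on }[0,4t],\quad\chi=1\text{ on }[5t,1].$$
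Writing $g^*$ for the dual metric on $T^*M$, define $g_\Lambda$ for large $\Lambda$ by
$$g_\Lambda^*=\Lambda^{-2}\Bigl(g^*+\sum_i\varphi(\rho_i)\Lambda^{2\chi(\rho_i)}C_i\Bigr).$$

\noindent$\bullet$ \emph{The lower bound on sectional curvature.}
Given $x\in M$, let $I=\{i:\rho_i(x)>3t\}$. Let $U$ be the $K^I$-invariant neighbourhood of $x$ on which $\rho_i>3t$ for $i\in I$, and $\rho_l<4t$ for $l\notin I$. On $U$ we have
$$g_\Lambda^*=\Lambda^{-2}g_I^*+\sum_{i\in I}f_i^{-2}C_i,$$
where
$$g_I^*=g^*+\sum_{l\notin I}\varphi(\rho_l)C_l\qquad\text{and}\qquad f_i=\Lambda^{1-\chi(\rho_i)}.$$
The metric $g_I$ is defined on all of $M$, is independent of $\Lambda$, and is $K^I$-invariant on $U$. By Lemma \ref{lem:sub}, the action map is a Riemannian submersion
\begin{equation}\label{eq:up}
\Bigl(U\times K^I,\ \Lambda^2g_I+\sum_{i\in I}f_i^2\,ds^2\Bigr)\longrightarrow(U,g_\Lambda).
\end{equation}

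The curvature of $\Lambda^2g_I$ is $O(\Lambda^{-2})$. With respect to this metric, the gradient of $\log f_i$ is $O(\Lambda^{-1}\log\Lambda)$ and its Hessian is $O(\Lambda^{-2}\log\Lambda)$. By Lemma \ref{lem:warp}, the curvature tensor of the total space in \eqref{eq:up} is therefore the sum of the curvature tensors of the round factors and an error of norm $O(\Lambda^{-2}\log^2\Lambda)$. O'Neill's formula gives
$$\sec(g_\Lambda)\ge-C\Lambda^{-2}\log^2\Lambda,$$
with $C$ independent of $x$ and $\Lambda$.
\medskip

\noindent$\bullet$ \emph{The lower bound on scalar curvature.}
It now suffices to find at every point a plane of curvature at least $1-o(1)$, uniformly as $\Lambda\to\infty$. For then $\scal(g_\Lambda)\ge2-o(1)$.

First let $x$ lie outside a fixed small neighbourhood of $Z$. Choose $i$ with $\rho_i(x)>5t$, so that $f_i=1$ near $x$. Since the joint action is free, there are covectors $\xi_1,\xi_2$ at $x$ such that $\xi_h(X_{i\alpha})=\delta_{h\alpha}$, and which annihilate the action fields of all other colours in $I$. By compactness their $g_I$-norms can be bounded independently of $x$. By Lemma \ref{lem:sub} they determine two horizontal vectors in \eqref{eq:up}. The components of these vectors in the $i$-th factor are orthonormal, those in the other round factors vanish, and those along $U$ have length $O(\Lambda^{-1})$. So they span a plane of curvature $1+o(1)$, and O'Neill's formula gives the required plane in $M$.

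Now let $x$ be near $Z$, in a product $F\times\HH^u$. Suppose that $\rho_i(x)>5t$ for some colour $i$ which acts on $F$. Then the same argument applies with covectors pulled back from $F$, as these automatically annihilate the action on $\HH^u$. Otherwise $\rho_i(x)>5t$ for the colour $i$ which acts on $\HH^u$. Near $x$ the metric $g_\Lambda$ is then a Riemannian product. After rescaling the coordinates by $\Lambda$, its second factor is the metric of Lemma \ref{lem:model}, which has a plane of curvature at least $1$ at every point.
\end{proof}

\section{Surgery on links}

\begin{theorem}\label{thm:surgery}
For every $d$ there are integers $d''$ and $n''$ with the following property. Let $M$ be a closed manifold of dimension $n\ge n''$ having a regular $K$-structure with $d$ colours. Let $M'$ be obtained from $M$ by surgery on a framed link of $j$-spheres, where $j\le n/2$. Then $M'$ has a regular $K$-structure with at most $d''$ colours.
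\end{theorem}

\begin{proof}
By Proposition \ref{prop:pure}, we may assume that the components of the link have disjoint neighbourhoods $S^j\times K\times D^p$, where $p=n-j-\kappa$, on which a single colour acts on the middle factor. We introduce one new colour, which serves for all the components.

Write
$$\R^{j+1}=\R^{j_0+1}\oplus\F^{u_1},\qquad\R^p=\R^{p_0}\oplus\F^{u_2},\qquad0\le j_0,p_0\le\kappa.$$
Let the new colour act on $S^j\times K\times D^p$ by scalar multiplication on $\F^{u_1}$ and $\F^{u_2}$ simultaneously, and trivially on the middle factor. It commutes with the existing colour. Its fixed set is $S^{j_0}\times K\times D^{p_0}$, which has dimension at most $3\kappa\le9$, and elsewhere the joint action is free.

For its function take an invariant cut-off function on $D^p$ which equals $1$ near the origin, and which near $\R^{p_0}$ is independent of the $\F^{u_2}$-coordinate. Apply replacement, using a second such function of smaller support. Then only the new colour is present on $S^j\times K\times D^p_0$, for some smaller disc $D^p_0$.

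A neighbourhood of $(1,0)$ in $K\times D_0^p$ is a disc $D^{n-j}$ on which the new action is linear. The surgery replaces $S^j\times D^{n-j}$ by $D^{j+1}\times S^{n-j-1}$. The linear action extends over this piece, and we extend its function by the constant $1$.

The action is still free away from its fixed set $F$, whose dimension is unchanged. On both pieces the normal bundle of $F$ is the trivial bundle with fibre $\F^{u_1}\oplus\F^{u_2}$, and the two trivialisations agree along $S^j\times S^{n-j-1}$. So $F$ has an equivariant product neighbourhood, which we take to be the obvious one where the other colour is present. Adding to $Z$ the part of $F$ which lies in the support of the new function, we see that the structure is regular. Thus we can take $d''=d'+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
The framed bordism groups are finite in positive degrees and $\Omega_*^U$ is torsion-free, so the class of $M$ in $\Omega^U_n$ vanishes. Hence in both cases of the theorem Proposition \ref{prop:free} applies. Together with Proposition \ref{prop:conn}, it gives a framed bordism $W$ from $E'$ to $M$. Here $E'$ is $(k-1)$-connected with $k=\lfloor n/2\rfloor-4$, and has a regular $K$-structure with two colours.

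Let $h=\lfloor(n+1)/2\rfloor$. By framed surgery in the interior we make $W$ an $(h-1)$-connected manifold. Then
$$H_i(W,E')=0\ \text{ for }i\le k,\qquad H_i(W,M)=0\ \text{ for }i\le h-1.$$
Since $W$, $E'$ and $M$ are simply-connected, it follows from \cite{Sm} that $W$ is built from $E'$ by attaching handles whose indices lie between $k+1$ and $n+1-h=\lfloor n/2\rfloor+1$. Handles of equal index can be attached simultaneously. So $M$ is obtained from $E'$ by five successive surgeries on framed links, whose spheres have dimensions
$$\lfloor n/2\rfloor-4,\ \dots,\ \lfloor n/2\rfloor .$$

Apply Theorem \ref{thm:surgery} five times, starting with $d=2$. The bounds on the number of colours at each stage do not depend on $n$ or $M$. Hence there is a single integer $n_0$ such that all five applications are valid, for both choices of $K$, whenever $n\ge n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
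Homotopy spheres can be framed \cite[Theorem 3.1]{KM}. So Theorem \ref{thm:top} provides a regular $S^1$-structure, which is a $\mathcal T$-structure. The remaining assertions follow from Theorem \ref{thm:PP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The framings of $\Sigma$ represent a full coset of the image of the $J$-homomorphism in the stable stem $\pi_n^s$, and this defines a homomorphism $\Theta_n\to\mathrm{Coker}(J_n)$ \cite[\S4]{KM}. Since $\Sigma$ has odd order, it therefore has a framing whose class in $\pi^s_n$ has odd order. The groups $\Omega^{Sp}_*$ have no odd torsion (see \cite{Sto}), so this class maps to zero in $\Omega_n^{Sp}$. By Theorem \ref{thm:top} the sphere $\Sigma$ has a regular $S^3$-structure, and Theorem \ref{thm:metric} completes the proof.
\end{proof}

\appendix
\section{Appendix}

We record here the three standard computations used in \S4. As there, $K=S^3$ carries the unit round metric $ds^2$.

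\begin{lemma}\label{lem:warp}
Consider the metric $\bar g+\sum_{i\in I}f_i^2ds^2$ on $U\times K^I$, where the $f_i$ are positive functions on $(U,\bar g)$. Its curvature tensor is the sum of the curvature tensors of the round factors $(K,f_i^2ds^2)$ and a tensor of norm at most
$$C\Bigl(|R_{\bar g}|+\sum_i|\mathrm{Hess}\log f_i|+\sum_i|\nabla\log f_i|^2\Bigr),$$
where $C$ depends only on the dimension.
\end{lemma}

\begin{proof}
Use an orthonormal frame adapted to the product. Let $X,Y$ be frame vectors tangent to $U$, let $V,V'$ be distinct frame vectors tangent to the $i$-th factor, and let $W$ be tangent to the $l$-th factor, with $l\ne i$. Up to symmetry, the only non-zero components are those of $R_{\bar g}$ and
\begin{align*}
R(X,V,V,Y)&=-\mathrm{Hess}\,f_i(X,Y)/f_i,\\
R(V,W,W,V)&=-\langle\nabla\log f_i,\nabla\log f_l\rangle,\\
R(V,V',V',V)&=f_i^{-2}-|\nabla\log f_i|^2.
\end{align*}
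The estimate follows, since $\mathrm{Hess}\,f/f=\mathrm{Hess}\log f+d\log f\otimes d\log f$.
\end{proof}

\begin{lemma}\label{lem:sub}
Suppose in addition that $K^I$ acts on $U$, preserving $\bar g$ and the $f_i$. Then the map $(x,\theta)\mapsto\theta x$ is a Riemannian submersion onto the metric whose dual is $\bar g^*+\sum_if_i^{-2}C_i$. The horizontal vectors at $(x,1)$ are dual to the covectors $\bigl(\xi,(\xi(X_{i\alpha}))_{i,\alpha}\bigr)$, where $\xi\in T_x^*U$.
\end{lemma}

\begin{proof}
The displayed covector is the pull-back of $\xi$ at $(x,1)$, and its squared length is $\bar g^*(\xi,\xi)+\sum_{i,\alpha}f_i^{-2}\xi(X_{i\alpha})^2$. The statement at other points follows by left translation in $K^I$.
\end{proof}

\begin{lemma}\label{lem:model}
Let $K$ act on $\HH^u$ by scalar multiplication, and consider the metric whose dual is the sum of the Euclidean dual metric and $\sum_\alpha X_\alpha\otimes X_\alpha$. At every point there is a plane of sectional curvature at least $1$.
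\end{lemma}

\begin{proof}
The metric is $Sp(u)$-invariant. Each quaternionic line is the fixed set of a copy of $Sp(u-1)$, and so is totally geodesic. The induced metric on it is $dr^2+q(r)^2ds^2$, with $q(r)=r/\sqrt{1+r^2}$. The planes tangent to the distance spheres have curvature
$$\frac{1-q'^2}{q^2}=\frac{1+r^2}{r^2}\Bigl(1-\frac1{(1+r^2)^3}\Bigr)\ge1 .$$
The statement at the origin follows by continuity.
\end{proof}

\end{document}
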